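\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title{Irredundant families of subcubes and Meshulam's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$-dimensional subcubes of $\{0,1\}^n$ is \emph{irredundant} if no member is covered by the others. In 1992 Meshulam bounded the size of such a family. Ellis showed that this bound is always correct up to a factor of $e$, and that it is asymptotically sharp if $k/n$ tends to $0$ or to a number greater than $1/2$.

We show that it is not asymptotically sharp if $k/n$ tends to any number in $(0,1/2)$. The main result (Theorem~\ref{ThmMain}) is an explicit improvement of Meshulam's inequality. It determines, for every $\gamma\neq 1/2$, whether the bound is asymptotically attained when $k/n\to\gamma$ (Corollary~\ref{cor:class}).
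\end{abstract}

\maketitle

\section{Introduction}

Packing and covering problems in the discrete cube belong both to extremal set theory and to coding theory. One of the simplest to state asks for the largest number $M(n,k)$ of $k$-dimensional subcubes of $\{0,1\}^n$ such that each of them has a \emph{private vertex}, that is, a vertex lying in none of the others. Such families are called \emph{irredundant}. Equivalently, $M(n,k)$ is the largest size of a concept class on $n$ points with teaching dimension at most $n-k$, in the sense of Goldman and Kearns \cite{GK}.

\medskip
The problem goes back to Aharoni and Holzman (see \cite{Me, El}), who proved by linear algebra that $M(n,k)\leq\sum_{i\geq k}\binom ni$. Meshulam \cite{Me} obtained the stronger estimate
\begin{equation}\label{eqn:meshulam}
M(n,k)\leq \beta(n,k)\,2^n,\qquad\text{where}\quad
\beta(n,k)=\binom nk\Big/\sum_{i=0}^k\binom ni .
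\end{equation}
Equality holds whenever the cube can be partitioned into Hamming balls of radius $k$.

\medskip
Ellis \cite{El} deduced (\ref{eqn:meshulam}) from the set-pair inequality of Bollob\'as \cite{Bo}, and gave a random construction showing that
\begin{equation}\label{eqn:ellis}
M(n,k)\geq \beta(1-\beta)^{(1-\beta)/\beta}\,2^n,\qquad \beta=\beta(n,k).
\end{equation}
The two bounds differ by a factor of at most $e$. If $k=o(n)$, both are $(1-o(1))2^n$. If $k/n\to\gamma>1/2$, then the subcubes through a fixed vertex already attain (\ref{eqn:meshulam}) asymptotically.

\medskip
For $k/n\to\gamma\in(0,1/2)$ these results give $M(n,k)=\Theta(2^n)$, but leave a constant factor between the bounds. As far as we know, (\ref{eqn:meshulam}) has remained the best upper bound in this range. The non-existence of perfect codes says nothing about the asymptotics here, since the subcubes of an irredundant family need not be arranged in balls. This leaves the following question.

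\begin{prob}\label{prob:main}
Suppose that $k/n\to\gamma$, where $0<\gamma<1/2$. Is it true that $M(n,k)=(1-o(1))\,\beta(n,k)\,2^n$?
\end{prob}

\subsection{Summary of the main results}

The answer to Problem~\ref{prob:main} is negative for every $\gamma\in(0,1/2)$. Meshulam's bound gives $\liminf 2^n/M(n,k)\geq(1-\gamma)/(1-2\gamma)$, and we prove that
\[
\liminf_{n\to\infty}\frac{2^n}{M(n,k)}\ \geq\ \frac{1-\gamma}{1-2\gamma}+\frac{\gamma^3(1-2\gamma)^2}{4(1-\gamma)^3}.
\]
This follows from an inequality valid for all $1\leq k\leq n/2$ (Theorem~\ref{ThmMain}). The gain is numerically small. We do not close the gap to (\ref{eqn:ellis}), and the asymptotic value of $M(n,k)/2^n$ remains undetermined.

\medskip
The proof compares two estimates for one parameter, the \emph{defect} of a family (Definition~\ref{dfn:defect}). The first says that a family which nearly attains (\ref{eqn:meshulam}) has small defect. The second says that the defect is bounded away from zero when $k/n$ is bounded away from $0$ and $1/2$.

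\medskip
Section~\ref{secBasic} fixes the notation. Section~\ref{secLinks} introduces the defect and the link graphs of private vertices. The main theorem and its corollaries are stated in Section~\ref{secMain}. The two estimates are established in Sections~\ref{secPacking} and~\ref{secTrace}, and combined in Section~\ref{secProof}.

\section{Basic definitions and facts}\label{secBasic}

\subsection{Subcubes and private vertices}

We identify the cube $Q_n$ with $\mathbb F_2^n$, and each \emph{direction} $e\in[n]$ with the corresponding unit vector. Thus $x+e$ is the neighbor of $x$ in direction $e$. For $S\subset[n]$ let $\langle S\rangle$ be the span of $S$. A $k$-subcube is a set $x+\langle S\rangle$ with $|S|=k$.

Throughout the paper $1\leq k\leq n/2$, unless stated otherwise, and
\[
d=n-k,\qquad \rho=k/d\in(0,1].
\]

\medskip
Fix a non-empty irredundant family of $k$-subcubes and choose one private vertex in each member. Let $P$ be the set of chosen vertices, so that $N=|P|$ is the size of the family. The member containing $p\in P$ is written as $C_p=p+\langle S_p\rangle$, and $T_p=[n]\setminus S_p$. Hence $|S_p|=k$ and $|T_p|=d$. Irredundance is expressed by the condition
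\begin{equation}\label{eqn:private}
C_p\cap P=\{p\}\qquad\text{for each } p\in P.
\end{equation}
We often use the following consequence of (\ref{eqn:private}):
\begin{equation}\label{eqn:adjacent}
p\in P\ \text{ and }\ p+f\in P\quad\Longrightarrow\quad f\in T_p .
\end{equation}
In particular, a vertex of $P$ has at most $d$ neighbors in $P$.

\subsection{Families generated by codes}\label{sec:codes}

The following construction underlies (\ref{eqn:ellis}), see \cite{El}. Given a non-empty set $X\subset Q_n$, let $P$ be the set of vertices at Hamming distance exactly $k$ from $X$. For $p\in P$ choose $u\in X$ at distance $k$ from $p$, and let $S_p$ be the support of $p+u$. All other v\-er\-tices of $p+\langle S_p\rangle$ are at distance less than $k$ from $u$, so (\ref{eqn:private}) holds.

The set $X$ is a \emph{perfect code} of radius $k$ if the balls of radius $k$ centered in $X$ partition $Q_n$. In that case $|P|=\beta(n,k)2^n$.

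\section{Regular triples and link graphs}\label{secLinks}

\begin{dfn}\label{dfn:defect}
A \emph{triple} is an ordered triple $(p,e,f)$ with $p\in P$, $e\in S_p$ and $f\in T_p$. It is \emph{regular} if
\[
p+f\in P,\qquad p+e+f\in P\qquad\text{and}\qquad f\in S_{p+e+f},
\]
and \emph{irregular} otherwise. There are $Nkd$ triples. We write $I$ for the number of irregular ones, and call $\varepsilon=I/(Nkd)$ the \emph{defect}.
\end{dfn}

\begin{dfn}
The \emph{link graph} $G_r$ of $r\in P$ is the simple graph on $[n]$ in which distinct directions $e$ and $f$ are adjacent if
\[
r+e\in P,\qquad r+f\in P,\qquad e\in S_{r+f}\qquad\text{and}\qquad f\in S_{r+e}.
\]
We write $A_r$ for its adjacency matrix, $\deg_r$ for its degree function, and $D_r=\sum_{f\in[n]}\deg_r(f)$.
\end{dfn}

\begin{lemma}\label{lemma:degrees}
Every degree in $G_r$ is at most $k$. If $\deg_r(f)>0$, then $r+f\in P$ and $f\in T_r$. Moreover,
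\[
\sum_{r\in P}D_r=(1-\varepsilon)Nkd.
\]
\end{lemma}

\textit{Proof.} If $f$ is not isolated, then $r+f\in P$ and all neighbors of $f$ lie in $S_{r+f}$. Together with (\ref{eqn:adjacent}) this gives the first two assertions.

Suppose that $e$ and $f$ are adjacent in $G_r$, and put $p=r+f$. Then $e\in S_p$, and $f\in T_p$ by (\ref{eqn:adjacent}). Also $p+f=r$ and $p+e+f=r+e$, so $(p,e,f)$ is a regular triple. Conversely, a regular triple $(p,e,f)$ makes $e$ and $f$ adjacent in $G_{p+f}$. So the ordered edges of all link graphs are in bijection with the regular triples. \qed

\begin{Ex}\label{ex:perfect}
Consider the family generated by a perfect code $X$, and let $r\in P$ and $f\in T_r$. The vertex $r+f$ leaves the ball containing $r$, so it lies at distance $k$ from a codeword $v$ whose distance from $r$ is $k+1$. Let $Y$ be the support of $r+v$. Then $f\in Y$, and each $e\in Y$ satisfies $r+e\in P$ and $S_{r+e}=Y\setminus\{e\}$. It follows that $G_r$, restricted to $T_r$, is a disjoint union of complete graphs on $k+1$ vertices, and that $\varepsilon=0$.
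\end{Ex}

The next two lemmas hold for all irredundant families. The first shows that, if the defect is small, the link graphs behave like disjoint unions of cliques. The second limits the overlap between the cliques at two adjacent vertices of $P$.

\medskip
A \emph{walk} is a quadruple $(r,a,h,b)$, where $r\in P$ and $h$ is adjacent in $G_r$ to both $a$ and $b$. The case $a=b$ is allowed. The walk is \emph{exceptional} if $b\notin S_{r+a}$.

\begin{lemma}\label{lemma:walks}
There are at most $Nkd+Id$ exceptional walks.
\end{lemma}

\textit{Proof.} The number of walks with $a=b$ is $\sum_rD_r\leq Nkd$.

Let $(r,a,h,b)$ be exceptional with $a\neq b$, and put $p=r+a\in P$. We have $h\in S_p$ and $b\in T_p$, so $(p,h,b)$ is a triple. Since $a$ and $b$ are distinct elements of $S_{r+h}$, the vertex
\[
p+h+b=(r+h)+a+b
\]
belongs to $C_{r+h}\setminus\{r+h\}$, and hence not to $P$. So the triple is irregular. The walk is determined by this triple and by $a$, and $a\in T_p$ because $p+a=r\in P$. Each irregular triple therefore arises from at most $d$ walks. \qed

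\begin{lemma}\label{lemma:squares}
There are at most $Id$ quadruples $(x,f,a,b)\in P\times[n]^3$ such that the vertices $x+f$, $x+a$, $x+f+a$ lie in $P$ and
\[
b\in S_{x+a}\cap S_{x+f+a}.
\]
\end{lemma}

\textit{Proof.} Put $p=x+a$. Both $p+f$ and $p+a$ lie in $P$, so $f,a\in T_p$ by (\ref{eqn:adjacent}). Hence $(p,b,f)$ is a triple. It is irregular, since $b\in S_{p+f}$ implies $p+b+f\notin P$. The quadruple is determined by this triple and by $a\in T_p$. \qed

\section{The improved upper bound}\label{secMain}

\begin{thm}\label{ThmMain}
Let $1\leq k\leq n/2$ and put $\gamma=k/n$. Then
\[
\frac{2^n}{M(n,k)}\ \geq\ \frac1{\beta(n,k)}+\frac{\gamma^3(1-2\gamma)^2}{4(1-\gamma)^3}-\frac{\gamma}{2n}.
\]
\end{thm}

This is stronger than (\ref{eqn:meshulam}) exactly when $k(n-2k)>\sqrt2\,(n-k)^{3/2}$. In particular, it is stronger whenever $k$ and $n-2k$ both exceed a suitable constant times $\sqrt n$. Some negative error term is unavoidable, since (\ref{eqn:meshulam}) is attained by the Hamming codes, by the binary Golay code, and for $n=2k+1$.

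\begin{cor}\label{cor:limit}
If $k/n\to\gamma\in(0,1/2)$, then
\[
\limsup_{n\to\infty}\frac{M(n,k)}{\beta(n,k)2^n}\ \leq\
\left(1+\frac{\gamma^3(1-2\gamma)^3}{4(1-\gamma)^4}\right)^{-1}<1 .
\]
\end{cor}

\textit{Proof.} For $0\leq i\leq k$ we have
\[
\binom n{k-i}\Big/\binom nk=\prod_{j=0}^{i-1}\frac{k-j}{d+j+1}\leq\rho^{\,i}.
\]
For fixed $i$ the left-hand side tends to $(\gamma/(1-\gamma))^i$. By dominated convergence, $1/\beta(n,k)\to(1-\gamma)/(1-2\gamma)$. Now multiply the inequality of Theorem~\ref{ThmMain} by $\beta(n,k)$ and let $n\to\infty$. \qed

\begin{cor}\label{cor:class}
Suppose that $0\leq k\leq n$ and $k/n\to\gamma\in[0,1]$, where $\gamma\neq1/2$. Then
\[
M(n,k)=(1-o(1))\,\beta(n,k)\,2^n
\]
if and only if $\gamma=0$ or $\gamma>1/2$.
\end{cor}

\textit{Proof.} The range $0<\gamma<1/2$ is covered by Corollary~\ref{cor:limit}. The other two cases are in \cite{El}, and we recall the reasons. If $\gamma=0$, then $\beta(n,k)\to1$, so the ratio of (\ref{eqn:ellis}) and (\ref{eqn:meshulam}) tends to $1$. If $\gamma>1/2$, then $\sum_{i\leq k}\binom ni=(1-o(1))2^n$, while the $\binom nk$ subcubes through a fixed vertex form an irredundant family. \qed

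\begin{Ex}
Let $n=3k$. The bounds (\ref{eqn:ellis}) and (\ref{eqn:meshulam}) place all limit points of $M(3k,k)/2^{3k}$ in the interval $[1/4,\,1/2]$. Theorem~\ref{ThmMain} lowers the right endpoint to $288/577$.
\end{Ex}

\section{Packing the cube by initial faces}\label{secPacking}

We first prove (\ref{eqn:meshulam}) in a form which keeps track of what is lost. The packing below is what one obtains by inserting the usual random-permutation proof of Bollob\'as' inequality into the argument of Ellis \cite{El}. A closely related use of a random order of the coordinates appears in the satisfiability coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}. The new point is the term involving the defect in Proposition~\ref{prop:packing}.

\medskip
Let $\pi=(\pi_1,\dots,\pi_n)$ be an ordering of the directions. For $p\in P$ let $j(p)\geq0$ be the largest $j$ such that $\{\pi_1,\dots,\pi_j\}\subset S_p$. The \emph{initial face} of $p$ is
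\[
F_p(\pi)=p+\langle\{\pi_1,\dots,\pi_{j(p)}\}\rangle\subset C_p .
\]
A vertex is \emph{missed} by $\pi$ if it lies in no initial face.

\begin{lemma}\label{lemma:faces}
For every $\pi$ the faces $F_p(\pi)$, $p\in P$, are pairwise disjoint. If $\pi$ is uniformly random, then $\mathbb E|F_p(\pi)|=1/\beta(n,k)$ for each $p\in P$.
\end{lemma}

\textit{Proof.} Suppose that $F_p(\pi)$ meets $F_q(\pi)$, where $j(p)\geq j(q)$. Then $q\in F_q(\pi)\subset F_p(\pi)\subset C_p$, so $q=p$.

By symmetry the expectation depends only on $n$ and $k$. So we may compute it for the family of all $k$-subcubes through the origin. Identifying vertices with subsets of $[n]$, here $P$ consists of all $k$-sets and $S_p=p$. Every initial face lies in the ball of radius $k$ about the origin.

Conversely, let $|x|\leq k$. As $i$ runs from $0$ to $n$, the size of $x\cup\{\pi_1,\dots,\pi_i\}$ grows from $|x|$ to $n$ in steps of at most one. So one of these sets is a $k$-set $p$, and then $x\in F_p(\pi)$. Thus, for every $\pi$, the $\binom nk$ initial faces partition the ball. Taking expectations gives the formula. \qed

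\begin{prop}\label{prop:packing}
Every non-empty irredundant family satisfies
\[
\frac{2^n}{N}\ \geq\ \frac1{\beta(n,k)}+\varepsilon\,\frac{kd}{n(n-1)} .
\]
\end{prop}

\textit{Proof.} To each irregular triple $(p,e,f)$ we assign a vertex $x\notin P$ which is missed by every ordering beginning with $\pi_1=f$, $\pi_2=e$. Note that if $x\notin P$ lies in $F_q(\pi)$, then $j(q)\geq1$. The irregular triples are of two types.

\medskip\noindent
\textit{First type: $p+f\notin P$.} Put $x=p+f$. Suppose that $x\in F_q(\pi)$. Since $j(q)\geq1$, we have $f\in S_q$ and $p=x+f\in C_q$. Hence $q=p$ and $f\in S_p$, which contradicts $f\in T_p$.

\medskip\noindent
\textit{Second type: $p+f\in P$.} Put $x=p+e$, which is not in $P$ because $e\in S_p$. Suppose that $x\in F_q(\pi)$. If $j(q)\geq2$, then $C_q$ contains the two distinct vertices $p$ and $p+f$ of $P$, contradicting (\ref{eqn:private}). If $j(q)=1$, then $q=x+f=p+e+f$ and $f\in S_q$. This says that the triple is regular, again a contradiction.

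\medskip
The map $(p,e,f)\mapsto(x,f,e)$ is clearly injective on each type. Suppose that $(p,e,f)$ is of the first type, $(p',e,f)$ is of the second type, and they have the same image. Then $p+f=p'+e$, so $p'+f=p+e$. This is impossible, since $p'+f\in P$ and $p+e\notin P$. So the map is injective on all $I$ irregular triples.

A random ordering begins with a prescribed ordered pair of distinct directions with probability $1/(n(n-1))$. The expected number of missed vertices is therefore at least $I/(n(n-1))$. By Lemma~\ref{lemma:faces},
\[
2^n\ \geq\ \frac N{\beta(n,k)}+\frac{\varepsilon Nkd}{n(n-1)},
\]
as required. \qed

\section{A lower bound for the defect}\label{secTrace}

It is classical that a perfect code gives rise to a Steiner system, and that the blocks of a non-trivial Steiner system cannot be too large (the Tits bound; see \cite[Chapters~19 and~20]{LW}). The following proposition can be viewed as a robust analogue of this obstruction, for families which need not come from a code. Its proof does not use those results.

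\begin{prop}\label{prop:defect}
Every non-empty irredundant family of $k$-subcubes, $1\leq k\leq n/2$, satisfies
\[
\varepsilon\ \geq\ \frac14\left(\rho^2(1-\rho)^2-\frac2d\right).
\]
\end{prop}

\textit{Proof.} Let $\mathcal E$ be the set of ordered pairs $(x,y)$ of vertices of $P$ which are adjacent in $Q_n$. Let $m(x)$ be the number of neighbors of $x$ in $P$. By (\ref{eqn:adjacent}), $m(x)\leq d$ and $|\mathcal E|\leq Nd$. We estimate from both sides the sum
\[
\Theta=\sum_{(x,y)\in\mathcal E}\operatorname{tr}(A_x^2A_y^2)
=\sum_{(x,y)\in\mathcal E}\ \sum_{a,b\in[n]}A_x^2(a,b)\,A_y^2(a,b).
\]

\medskip\noindent
\textit{Claim 1.} $\ \Theta\leq Nk^2d^3\left((2+\rho)\varepsilon+\dfrac2d\right)$.

\medskip\noindent
\textit{Proof of Claim 1.} The entry $A_x^2(a,b)$ counts the walks $(x,a,h,b)$, and it is at most $k$ by Lemma~\ref{lemma:degrees}. In a non-zero term of $\Theta$ both $x+a$ and $y+a$ lie in $P$. Each such term belongs to at least one of three classes.

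\begin{enumerate}
\item $b\notin S_{x+a}$. The walks counted by $A_x^2(a,b)$ are then exceptional. We have $A_y^2(a,b)\leq k$, and there are at most $d$ choices of $y$ for each $x$. By Lemma~\ref{lemma:walks}, these terms contribute at most $kd\,(Nkd+Id)$.

\item $b\notin S_{y+a}$. By symmetry the same bound applies.

\item $b\in S_{x+a}\cap S_{y+a}$. Write $y=x+f$. By Lemma~\ref{lemma:squares} there are at most $Id$ such terms, and each is at most $k^2$.
\end{enumerate}
Substituting $I=\varepsilon Nkd$, we obtain
\[
\Theta\leq 2Nk^2d^2+2\varepsilon Nk^2d^3+\varepsilon Nk^3d^2 ,
\]
which is the claim. \hfill$\square$

\medskip\noindent
\textit{Claim 2.} $\ \Theta\geq Nk^4d\,(1-\rho-4\varepsilon)_+^2$, where $z_+=\max(z,0)$.

\medskip\noindent
\textit{Proof of Claim 2.} The matrices $A_x$ and $A_y$ are symmetric, so $\operatorname{tr}(A_x^2A_y^2)$ is the sum of the squares of the entries of $A_xA_y$. By Lemma~\ref{lemma:degrees}, the non-zero entries of $A_xA_y$ lie in $T_x\times T_y$, a set of size $d^2$. The sum of all the entries is
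\[
\sigma(x,y)=\sum_{g\in[n]}\deg_x(g)\deg_y(g)\geq0 .
\]
Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eqn:cs}
\Theta\ \geq\ \frac1{d^2}\sum_{(x,y)\in\mathcal E}\sigma(x,y)^2\ \geq\ \frac1{Nd^3}\Big(\sum_{(x,y)\in\mathcal E}\sigma(x,y)\Big)^2 .
\end{equation}

Summing the inequality $(k-\deg_x(g))(k-\deg_y(g))\geq0$ over $g\in[n]$, we find that
\[
\sigma(x,y)\geq k(D_x+D_y)-k^2n .
\]
The graph $G_x$ has at most $m(x)$ non-isolated vertices, each of degree at most $k$. Hence $m(x)\geq D_x/k$, and Lemma~\ref{lemma:degrees} gives
\[
\sum_{x\in P}m(x)D_x\ \geq\ \frac1k\sum_{x\in P}D_x^2\ \geq\ \frac1{Nk}\Big(\sum_{x\in P}D_x\Big)^2=(1-\varepsilon)^2Nkd^2 .
\]
Since $n=(1+\rho)d$ and $|\mathcal E|\leq Nd$, it follows that
\begin{align*}
\sum_{(x,y)\in\mathcal E}\sigma(x,y)&\geq 2k\sum_{x\in P}m(x)D_x-k^2n\,|\mathcal E|\\
&\geq Nk^2d^2\big(2(1-\varepsilon)^2-1-\rho\big)\\
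&\geq Nk^2d^2(1-\rho-4\varepsilon).
\end{align*}
The left-hand side is also non-negative, so the claim follows from (\ref{eqn:cs}). \hfill$\square$

\medskip
Comparing the two claims and dividing by $Nk^2d^3$, we get
\[
\rho^2(1-\rho-4\varepsilon)_+^2\leq(2+\rho)\varepsilon+\frac2d .
\]
For $u,v\geq0$ one has $(u-v)_+^2\geq u^2-2uv$. With $u=1-\rho$ and $v=4\varepsilon$ this yields
\[
\rho^2(1-\rho)^2-\frac2d\ \leq\ \big(2+\rho+8\rho^2(1-\rho)\big)\,\varepsilon .
\]
It remains to check that $\rho+8\rho^2(1-\rho)\leq2$ on $[0,1]$. For $\rho\leq4/5$ this holds because $8\rho^2(1-\rho)\leq32/27<6/5$. On $[4/5,1]$ the function is decreasing, since its derivative $1+16\rho-24\rho^2$ is negative there. \qed

\section{Proof of Theorem \ref{ThmMain}}\label{secProof}

Take an irredundant family of size $N=M(n,k)$ and let $\varepsilon\geq0$ be its defect. Proposition~\ref{prop:packing} implies that
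\[
\frac{2^n}{M(n,k)}-\frac1{\beta(n,k)}\ \geq\ \varepsilon\,\frac{kd}{n^2}.
\]
By Proposition~\ref{prop:defect}, the right-hand side is at least
\[
\frac{kd}{4n^2}\,\rho^2(1-\rho)^2-\frac k{2n^2}.
\]
With $\gamma=k/n$ we have
\[
\frac{kd}{n^2}=\gamma(1-\gamma),\qquad \rho=\frac\gamma{1-\gamma},\qquad 1-\rho=\frac{1-2\gamma}{1-\gamma}.
\]
So this lower bound equals
\[
\frac{\gamma^3(1-2\gamma)^2}{4(1-\gamma)^3}-\frac\gamma{2n},
\]
and the theorem follows. \qed

\begin{rem}
The argument records only the loss that is visible in two-dimensional faces, and the relative gain in Corollary~\ref{cor:limit} tends to zero at both ends of the interval $(0,1/2)$. We do not know whether the gain can be bounded away from zero as $\gamma\to1/2$, or whether the lower bound (\ref{eqn:ellis}) is asymptotically sharp.
\end{rem}

\end{document}
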